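# Weak interchange is not enough: concurrent monads, branching, and futures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Concurrent monads and pseudomonads relate parallel and sequential composition of effectful programs by one law, weak interchange. For programs that never branch, Gischer's theorem says that this law captures causal semantics exactly. We show that it is incomplete once programs can branch on their results. The gap cannot be closed finitely: no finite set of sound laws implies all the laws of event structures, even after adding finitely many operators that compose programs along partial orders.

We then show that futures do close the gap. We introduce asynchronous monads, which add six equations for async and await, and prove that they satisfy every law of event structures between first-order programs over finite data. For linear laws the converse holds too.

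## 1 Introduction

Strong monads [Mog91] account for the sequential composition of effectful programs. Concurrent monads [RJ19], and the concurrent pseudomonads of Paquet and Saville [PS24] which generalise them, are proposed as the corresponding account of parallel composition. Their central axiom is the weak interchange law [HMSW11]:

$$(M\parallel N);(M'\parallel N')\ \le\ (M;M')\parallel(N;N').\tag{1}$$

Its intended meaning is a map of event structures that removes causal dependencies.

Paquet and Saville leave open the internal language of these structures and the precise structure of their Kleisli bicategories. Behind both problems lies a more basic question: do the axioms imply the laws that hold in event structures? In this paper we show that they do not, and that no finite list of further laws does. A finite list suffices once the language has futures.

### 1.1 Programs without branching

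There is good reason to expect a positive answer. A program built from atomic actions by $;$ and $\parallel$ denotes a series-parallel labelled poset. Gischer [Gis88] proved that every removal of dependencies between such posets follows from (1) and the monoid laws, with $\parallel$ commutative. Shapiro and Spivak [SS22] give a categorical form of this theorem.

Monadic programs can do one thing that these cannot: inspect a result, and decide what to run next.

### 1.2 A missing law

Write $x\,?\,M$ for "if $x$ then $M$ else do nothing". Let $a$ return a Boolean and let $b,c,e,f$ return nothing. Consider

$$(x,\_)\leftarrow\big((x\leftarrow a;\ x\,?\,b;\ \mathsf{return}\,x)\parallel c\big);\ \big(e\parallel(\neg x\,?\,b;\ f)\big)\quad\le\quad(a;e)\parallel\big((b\parallel c);f\big).\tag{$\star$}$$

The left side runs $b$ before a barrier or after it, according to the result of $a$:

| Result of $a$ | Left side | Right side |
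|---|---|---|
| true | $((a;b)\parallel c);(e\parallel f)$ | $(a;e)\parallel((b\parallel c);f)$ |
| false | $(a\parallel c);(e\parallel(b;f))$ | $(a;e)\parallel((b\parallel c);f)$ |

In both rows the right side has fewer dependencies, and $(\star)$ holds in event structures. Each row can be derived from (1). But the derivations cannot be carried out together, because $b$ must stop depending on $a$ in both branches at once. We shall see that $(\star)$ fails in some concurrent monad (Theorem 4.2).

### 1.3 Results

One could add $(\star)$ as an axiom, or add combinators for causal patterns that are not series-parallel. Our first main result rules out every finite repair of these kinds. *Soundness* below is a weak requirement, met by every law of event structures.

**Theorem A.** *Fix finitely many poset operators, and finitely many sound laws in the language they generate. There is a concurrent monad on* $\mathbf{Poset}$*, with an interpretation of the operators, that satisfies these laws and fails a linear ground law of event structures. In particular, the laws of event structures have no finite axiomatisation in the language of concurrent monads.*

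Here a law is *ground* if it compares first-order programs over finite data. It is *linear* if no execution of either side runs a variable twice. Our second main result identifies structure that does suffice.

**Theorem B.** *Every ground law that holds in event structures holds in every asynchronous monad. A linear ground law holds in event structures if and only if it holds in every asynchronous monad.*

### 1.4 Outline

Section 2 fixes the language and its event structure semantics. Section 3 constructs concurrent monads whose order changes only a bounded amount of causal structure at a time. Section 4 uses them to prove Theorem A. Section 5 introduces asynchronous monads and proves Theorem B.

## 2 Concurrent monads and their laws

### 2.1 Basic notions

We work over a distributive category enriched in posets, with enriched products and coproducts. We write $x\leftarrow M;N$ for monadic sequencing, and $M;N$ if $x$ is unused.

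**Definition 2.1.** A *concurrent monad* is an enriched strong monad $T$ with maps $\parallel\;:TA\times TB\to T(A\times B)$, associative and commutative up to the canonical isomorphisms, that satisfy:

- *Unit:* $\mathsf{return}\,V\parallel N=y\leftarrow N;\mathsf{return}\,(V,y)$.
- *Naturality:* $(x\leftarrow M;\mathsf{return}\,V)\parallel(y\leftarrow N;\mathsf{return}\,V')=(x,y)\leftarrow M\parallel N;\mathsf{return}\,(V,V')$.
- *Weak interchange:* $(x,y)\leftarrow M\parallel N;(M'\parallel N')\le(x\leftarrow M;M')\parallel(y\leftarrow N;N')$.

Here $x$ is not free in $N,N',V'$ and $y$ is not free in $M,M',V$.

This is the locally posetal, symmetric case of a concurrent pseudomonad [PS24, §6.1].

Types are generated from type variables by $1,\times,+$ and $T$. A type is *pure* if it does not contain $T$. Terms are built from variables using tuples, projections, injections, case analysis, $\mathsf{return}$, sequencing, $\parallel$, and application of function variables with pure domain.

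A *law* is an inequality between two terms of type $TB$, with $B$ pure. It *holds* in a monad if it is true under every interpretation of its variables. An equation counts as two laws. The axioms above are laws, and so is the diagrammatic form of weak interchange, whose variables have types $TTA$ and $TTB$.

We also allow the language to be extended. The *poset operator* for a finite poset $I$ forms a term

$$\langle x_i\leftarrow M_i\rangle_{i\in I}:T\big(\textstyle\prod_iA_i\big)$$

from terms $M_i:TA_i$, where $M_i$ may use $x_j$ for $j<i$. An *interpretation* of it is a monotone operation of this type on Kleisli maps, natural in the context. Sequencing and $\parallel$ come from the two posets with two elements. Without data flow, these operators are those of dependence categories [SS22].

### 2.2 The event structure monad

An *event structure* [Win86] is here a finite labelled poset with a symmetric, irreflexive conflict relation that is inherited upwards. Labels come from a fixed countably infinite set. A *configuration* is a down-closed, conflict-free subset. A *map* is a label-preserving function that sends each configuration injectively onto a configuration, and sends maximal configurations to maximal ones.

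For a poset $X$, an element of $\mathcal EX$ is a pair $(S,v)$, where $S$ is an event structure and $v$ assigns an element of $X$ to each maximal configuration. Put $(S,v)\le(S',v')$ if there is a map $\varphi:S\to S'$ with $v(x)\le v'(\varphi x)$ for all maximal $x$. Identify elements that are below each other. The operations are:

- $\mathsf{return}$ uses the empty structure.
- $\parallel$ is disjoint union.
- Sequencing $(S,v)$ with $K$ places a fresh copy of $K(v(x))$ above each maximal configuration $x$. This copy conflicts with the events of $S$ outside $x$ and with all other copies.

Maps extend along these constructions copy by copy, so the operations are monotone. The equations of Definition 2.1 hold up to isomorphism. Weak interchange is witnessed by the map that forgets, for each copy, the configuration of the other thread. So $\mathcal E$ is a concurrent monad on $\mathbf{Poset}$. It is an unpolarised counterpart of the game model in [PS24, §6.2], with conflict added to interpret branching.

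### 2.3 Ground laws

A term is *ground* if it is built from variables $a:TB$ by $\mathsf{return}$, sequencing, $\parallel$ and case analysis, and all values in it have closed pure types. These types are finite nonempty sets.

It is convenient to expand all case analysis. Given *atoms* $c$, each with a finite nonempty set $B_c$ of results, we define *programs* and their *outcomes*:

- $\mathsf{skip}$ has one outcome.
- An atom $c$ has outcomes $B_c$.
- $M\parallel N$ has as outcomes the pairs of outcomes of $M$ and $N$.
- $M;(N_x)_x$, with one program $N_x$ for each outcome $x$ of $M$, has outcomes $(x,y)$ with $y$ an outcome of $N_x$.

By induction, every ground term is equal, in all concurrent monads, to a program followed by a function on its outcomes. We usually leave this final function implicit.

An outcome determines a *run*: the occurrences of atoms it passes through, with their results, ordered by sequencing. The *history* of an occurrence consists of the occurrences below it and their results. It does not depend on the run, and an occurrence lies in a run exactly when its history does.

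A program is *linear* if no run meets the same atom twice. In that case parallel components share no atom, and if the run $x$ of $M$ meets $c$ then $c$ does not occur in $N_x$. A *valuation* $\rho$ chooses a result for each atom. It selects one run of a linear program $M$, which we regard as a poset $M(\rho)$ of atoms. Every run is selected by some valuation.

Write $P\sqsubseteq Q$ if $P$ and $Q$ are partial orders on the same finite set and every relation of $Q$ holds in $P$. A linear ground law $L\le R$ is *valid run by run* if, for every $\rho$, we have $L(\rho)\sqsubseteq R(\rho)$ and both sides return the same value.

**Proposition 2.2.**

1. *A linear ground law that is valid run by run holds in $\mathcal E$.*
2. *Every ground law that holds in $\mathcal E$ arises, by identifying variables, from a linear law $L\le R$ that is valid run by run and in which each atom occurs exactly once in $R$.*

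*Proof.* (1) Interpret each atom $c$ by some $(S_c,v_c)$. A choice $\kappa$ of a maximal configuration $\kappa_c$ of each $S_c$ determines a valuation $\rho$. The maximal configurations of $L$ are obtained by substituting $\kappa_c$ for $c$ in $L(\rho)$. An event of $L$ is specified by an atom $c$, an event of $S_c$, and the restriction of $\kappa$ to the atoms below $c$ in $L(\rho)$.

Send this event to the event of $R$ obtained by restricting $\kappa$ further, to the atoms below $c$ in $R(\rho)$. This is well defined because an occurrence lies in every run containing its history. On each maximal configuration we get a bijection onto a maximal configuration with the same value, and the bijection only removes order. So we have a map.

(2) Interpret each variable $a:TB$ by a *call* event labelled $a$, followed by pairwise conflicting *answers* labelled $(a,v)$ and returning $v$, for $v\in B$. A program then has one call for each occurrence and one maximal configuration for each run. Let $\varphi$ witness the law. It sends calls to calls.

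It also sends each answer of an occurrence $o$ to an answer of $\varphi(o)$. To see this, consider the image of the down-closure of that answer. By induction along the order, every call in this image other than $\varphi(o)$ is already answered, and a configuration cannot contain two answers to one call.

Now give each occurrence on the right its own atom, and give each occurrence $o$ on the left the atom of $\varphi(o)$. The left side becomes linear because $\varphi$ is injective on configurations. Its run at $\rho$ is sent to a run with the same atoms, results and value, which must be the run of the right side at $\rho$. Maps reflect the order on each configuration, so $L(\rho)\sqsubseteq R(\rho)$. ∎

In particular $(\star)$ holds in $\mathcal E$. We need a larger family of the same kind.

**Example 2.3.** For $1\le i,j\le n$, take Boolean-valued variables $a_{ij}$ and variables $b_{ij},e_j:T1$. Discarding final results, put

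$$L_n=(x_{ij})_{i,j}\leftarrow\big\Vert_{i,j}\,(x\leftarrow a_{ij};\ x\,?\,b_{ij};\ \mathsf{return}\,x);\ \ \big\Vert_j\Big(\big(\Vert_i\,\neg x_{ij}\,?\,b_{ij}\big);e_j\Big),$$

$$R_n=\big\Vert_j\Big(\big((\Vert_i\,a_{ji})\parallel(\Vert_i\,b_{ij})\big);e_j\Big).$$

Every run of either side meets each atom once. The only relations in $R_n$ are $a_{ij}<e_i$ and $b_{ij}<e_j$, and these hold in every run of $L_n$. So $L_n\le R_n$ holds in $\mathcal E$.

## 3 Causal monads of bounded width

We now build the countermodels. Their elements resemble event structures, but their order is generated by steps of bounded complexity.

### 3.1 Relaxations and modules

Let $I$ be a finite poset and let $P_i$, for $i\in I$, be finite posets on disjoint and possibly empty sets. The *substitution* $I(P_i)_i$ orders their union: $x\in P_i$ is below $y\in P_j$ if $i<j$, or if $i=j$ and $x<y$ in $P_i$. We call the $P_i$ its *blocks*.

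A *relaxation* is a pair $P\sqsubseteq Q$. Relaxations can also be substituted: $I\sqsubseteq J$ and $P_i\sqsubseteq Q_i$ give $I(P_i)_i\sqsubseteq J(Q_i)_i$.

A *module* of a poset is a subset $X$ such that each element outside $X$ is below all of $X$, above all of $X$, or incomparable with all of $X$. The next definition is a standard notion from the decomposition of relational structures (cf. [ER90]).

**Definition 3.1.** A relaxation has *modular width at most $k$* if every subset $S$ with at least two elements can be partitioned into between $2$ and $k$ sets that are modules for the restrictions of both orders to $S$. For $k\ge4$, write $\mathcal K_k$ for the class of these relaxations.

**Lemma 3.2.** *The class $\mathcal K_k$ contains all relaxations with at most $k$ elements and is closed under substitution. If it contains $P\sqsubseteq Q$, it contains $P\sqsubseteq P$ and $Q\sqsubseteq Q$.*

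*Proof.* For the first claim, partition into singletons. For the second, if $S$ lies in one block, use the partition given by that block. Otherwise partition the set of indices that $S$ meets, and take preimages. The last claim is immediate. ∎

Let $\mathcal K_{\rm sp}$ consist of the members of $\mathcal K_4$ in which both orders are series-parallel. It has the same two closure properties. Below, $\mathcal K$ is any one of these classes, and "$P\in\mathcal K$" means that $P\sqsubseteq P$ is in $\mathcal K$.

### 3.2 The construction

For a finite set $\Sigma$ of *names*, let $W(\Sigma)$ consist of the partial orders on subsets of $\Sigma$, together with an error element $\bot$. Put $I(w_i)_i=\bot$ if some $w_i$ is $\bot$ or two of them overlap. Substitution remains associative. We set $\bot\sqsubseteq\bot$, and relate $\bot$ to nothing else.

An *environment* is a function $\rho:\Sigma\to\mathsf{Bool}$.

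**Definition 3.3.** A *shape* is a function $s$ from environments to $W(\Sigma)$ whose values are $\bot$ or posets in $\mathcal K$. Whenever $s(\rho)\ne\bot$ it must satisfy two causality conditions:

- **(C1)** If $\rho'$ agrees with $\rho$ on $s(\rho)$, then $s(\rho')=s(\rho)$.
- **(C2)** Suppose $z\in s(\rho)$, that $\rho'$ agrees with $\rho$ on the elements strictly below $z$, and that $s(\rho')\neq\bot$. Then $z\in s(\rho')$, with the same elements strictly below it.

There is a *step* $s\rightsquigarrow s'$ if, for each $\rho$, the values $s(\rho)$ and $s'(\rho)$ are both $\bot$ or form a relaxation in $\mathcal K$.

Steps preserve underlying sets and only remove order, so the transitive closure $\rightsquigarrow^*$ is a partial order.

For a poset $X$, let $T_{\mathcal K}X$ consist of the pairs $(s,v)$, where $s$ is a shape and $v$ is a function from environments to $X$ such that $v(\rho')=v(\rho)$ in the situation of (C1). Put $(s,v)\le(s',v')$ if $s\rightsquigarrow^*s'$ and $v\le v'$ pointwise.

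Take $I\in\mathcal K$ and monotone maps $f_i:\prod_{j<i}X_j\to T_{\mathcal K}X_i$. For each $\rho$, define by recursion along $I$

$$(s_i^\rho,v_i^\rho)=f_i\big((x_j(\rho))_{j<i}\big),\qquad x_i(\rho)=v_i^\rho(\rho).$$

Let $\langle f\rangle_I$ have shape $\rho\mapsto I(s_i^\rho(\rho))_i$ and value $\rho\mapsto(x_i(\rho))_i$.

**Lemma 3.4.** *The pair $\langle f\rangle_I$ belongs to $T_{\mathcal K}(\prod_iX_i)$ and depends monotonically on $f$.*

*Proof.* For any family of shapes $s_i^\rho$, put $S(\rho)=I(s_i^\rho(\rho))_i$. Call the family *adapted* if $s_i^{\rho'}=s_i^\rho$ whenever $S(\rho)\ne\bot$ and $\rho'$ agrees with $\rho$ on all blocks $j<i$ of $S(\rho)$.

If the family is adapted then $S$ is a shape. Its values are $\bot$ or in $\mathcal K$ by closure under substitution. Suppose $\rho'$ agrees with $\rho$ on the blocks indexed by a down-closed set. Adaptedness and (C1) show that these blocks are unchanged at $\rho'$. Taking all blocks gives (C1) for $S$. For (C2), let $z$ lie in block $i$. All blocks $j<i$ lie below $z$, so they are unchanged and $s_i^{\rho'}=s_i^\rho$. Now apply (C2) to this shape.

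For the family defined by $f$, induction along $I$ shows that agreement on a down-closed set of blocks leaves the corresponding values $x_j(\rho)$ unchanged. Hence the family is adapted, and the value of $\langle f\rangle_I$ satisfies the required condition.

Finally, suppose $f\le f'$. Induction along $I$ gives $x_i(\rho)\le x_i'(\rho)$ and $s_i^\rho\rightsquigarrow^*{s'_i}^\rho$. There are finitely many shapes, so we may fix one chain of steps for each related pair of shapes, all of a common length. Let $s_{i,r}^\rho$ be the $r$-th shape in the chain for $(s_i^\rho,{s'_i}^\rho)$.

For each $r$ this family is adapted: it is a function of two adapted families, and its blocks have the same underlying sets as theirs. So the composites $S_r$ are shapes. Closure under substitution gives $S_r\rightsquigarrow S_{r+1}$. ∎

**Proposition 3.5.** *$T_{\mathcal K}$ is a concurrent monad on $\mathbf{Poset}$, with an interpretation of the operator for each $I\in\mathcal K$.*

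*Proof.* A function acts on the value component, and $\mathsf{return}$ uses the constant empty shape. Lemma 3.4 supplies sequencing, $\parallel$ and the other operators.

All of these are computed one environment at a time, by the operations of the writer monad $W(\Sigma)\times(-)$. The equations are therefore inherited from that monad.

At each environment the two sides of weak interchange return the same value. They are both $\bot$, or they arise by substituting posets in $\mathcal K$ into a four-element series-parallel relaxation. So their shapes are related by one step. ∎

### 3.3 Sound laws

**Definition 3.6.** A law, possibly containing poset operators, is *sound* if it holds in the writer monad $W(\Sigma)\times(-)$ on sets for every finite $\Sigma$. Here operators act by substitution, and $(w,b)\le(w',b')$ means $w\sqsubseteq w'$ and $b=b'$.

**Lemma 3.7.** *Every law that holds in $\mathcal E$ is sound. This includes laws with poset operators, under any interpretation in $\mathcal E$ that acts on conflict-free structures by substitution.*

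*Proof.* We may assume $\Sigma$ is nonempty. Conflict-free structures labelled in $\Sigma$ are closed under the operations. Send such a structure to its poset of labels if no label is repeated, and to $\bot$ otherwise. This assignment is onto $W(\Sigma)$, commutes with substitution, and turns maps into instances of $\sqsubseteq$. So each instance of the law in the writer monad lifts to $\mathcal E$, and the inequality descends. ∎

**Proposition 3.8.** *For every sound law there is a $k_0$ such that the law holds in $T_{\mathcal K_k}$ for all $k\ge k_0$ and all finite $\Sigma$.*

*Proof.* Let the law be $M\le N$. By induction on $M$ there is a number $m$ with the following property in the writer monad. If all posets in the inputs, including the values of function variables, have at most $p\ge1$ elements, then all posets in the value of $M$ have at most $mp$ elements. Let $k_0$ be at least $4$, at least $m$, and at least the size of each operator in the law.

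Fix an interpretation of the variables in $T_{\mathcal K_k}$, and an environment $\rho$. Evaluate every computation at $\rho$, including nested computations and the values of function variables. Since function variables have pure domains, this gives an interpretation $\delta$ in the writer monad. Evaluation at $\rho$ commutes with every term former.

Let $\Sigma^\circ$ be the finite set of nonempty posets in $W(\Sigma)$. Obtain $\delta^\circ$ from $\delta$ by replacing each nonempty poset $P$ with the singleton whose name is $P$. Substituting $P$ for the name $P$ defines a function $h:W(\Sigma^\circ)\to W(\Sigma)$. It commutes with the operations and takes $\delta^\circ$ to $\delta$.

By soundness at $\delta^\circ$, the two sides return the same value. They are both $\bot$, or they form a relaxation with at most $m$ elements. Applying $h$, the two sides at $\delta$ are both $\bot$, or arise by substituting posets in $\mathcal K_k$ into that relaxation. In the second case they form a relaxation in $\mathcal K_k$.

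Since $\rho$ was arbitrary, $M$ and $N$ have the same value function and their shapes are related by one step. ∎

## 4 Incompleteness

Given a linear ground law with Boolean-valued and unit-valued variables, let $\Sigma$ be its set of variables. Interpret each variable by the constant shape consisting of its own name, and let a Boolean-valued variable $a$ return $\rho(a)$. A linear program $M$ then has shape $\rho\mapsto M(\rho)$. Write $\mathbf 0$ for the environment that is everywhere false.

Branching enters the argument through the following lemma.

**Lemma 4.1.** *Let $L$ be a linear program with $a,b\in L(\mathbf 0)$, and let $L\rightsquigarrow^*s$. Let $\rho$ make only $a$ true, and suppose that $a$ is the only element strictly below $b$ in $L(\rho)$. Then in $s(\mathbf 0)$ either $a<b$ or $b$ is minimal.*

*Proof.* Suppose $a$ is not below $b$ in $s(\mathbf 0)$. Then $\rho$ agrees with $\mathbf 0$ strictly below $b$. By (C2), $b$ has the same strict predecessors in $s(\mathbf 0)$ as in $s(\rho)$. Since $L(\rho)\sqsubseteq s(\rho)$, these form a subset of $\{a\}$. The subset omits $a$, so it is empty. ∎

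### 4.1 Weak interchange is incomplete

**Theorem 4.2.** *The law $(\star)$ holds in $\mathcal E$ and fails in the concurrent monad $T_{\mathcal K_{\rm sp}}$.*

*Proof.* Write the law as $L\le R$, and suppose there is a chain of steps from $L$ to $R$. Let $P$ be the value at $\mathbf 0$ of a shape in the chain. Then $P$ contains the relations $a<e$, $b<f$ and $c<f$ of $R(\mathbf 0)$. Its other relations are among $a<b$, $a<f$, $c<b$ and $c<e$.

A series-parallel poset has no induced N, because N is neither a parallel nor a sequential composite. So in $P$:

> If $w,x$ are incomparable, $y,z$ are incomparable, and $w<y$, $x<y$, $x<z$, then $w<z$.

Lemma 4.1 leaves two cases.

- Suppose $a<b$. Then $a<f$. Taking $(w,x,y,z)=(c,a,f,e)$ gives $c<e$, and then $(c,a,e,b)$ gives $c<b$. So $P=L(\mathbf 0)$.
- Suppose $b$ is minimal. If $a<f$, then $(b,a,f,e)$ gives $b<e$. If $c<e$, then $(b,c,f,e)$ gives $b<e$. Both are impossible, so $P=R(\mathbf 0)$.

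Some step therefore takes $L(\mathbf 0)$ directly to $R(\mathbf 0)$. The proper modules with more than one element are

$$\{a,c\},\ \{b,f\},\ \{e,b,f\}\ \text{ in }L(\mathbf 0),\qquad\{a,e\},\ \{b,c\},\ \{b,c,f\}\ \text{ in }R(\mathbf 0).$$

None is common to both. So the five elements cannot be partitioned into between two and four common modules, and this relaxation is not in $\mathcal K_{\rm sp}$. ∎

### 4.2 No finite extension is complete

The next proof does not assume that intermediate posets are series-parallel. This is why it applies to additional operators.

**Theorem 4.3.** *If $4\le k<n$, then $L_n\le R_n$ fails in $T_{\mathcal K_k}$.*

*Proof.* Suppose there is a chain of steps from $L_n$ to $R_n$, and evaluate it at $\mathbf 0$. Every resulting poset lies between $L_n(\mathbf 0)$ and $R_n(\mathbf 0)$. In each of them:

- every $a_{ij}$ is minimal, every $e_j$ is maximal, and $a_{ij}<e_i$;
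- $e_j$ is the only element strictly above $b_{ij}$;
- either $b_{ij}$ is minimal or $a_{ij}<b_{ij}$, by Lemma 4.1.

Call $j$ *released* if some $b_{ij}$ is minimal. At the start no index is released, and at the end all are. Choose a step $P\sqsubseteq Q$ such that some $j_0$ is not released in $P$, while every index is released in $Q$.

The poset $P$ is connected. Indeed, for every $i$ we have $a_{ij_0}<e_i$ and $a_{ij_0}<b_{ij_0}<e_{j_0}$, and every element lies at or below some $e_i$.

We use one fact about modules. A module that contains both a minimal and a maximal element of a poset is a union of connected components, since no outside element can be above all of it or below all of it.

For each $j$, choose $\beta_j$ among the $b_{ij}$ to be minimal in $Q$. Suppose a common module $X$ of $P$ and $Q$ contains $\beta_j$ and $\beta_{j'}$ with $j\ne j'$. The element $e_j$ is above $\beta_j$ and not above $\beta_{j'}$, so $e_j\in X$.

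Thus $X$ contains a minimal and a maximal element of $Q$, and so is a union of components of $Q$. Hence $a_{jj}\in X$. Now $X$ contains a minimal and a maximal element of the connected poset $P$, so $X=\Sigma$.

Every partition of $\Sigma$ into at least two common modules therefore separates $\beta_1,\dots,\beta_n$. It has at least $n>k$ parts, contradicting the fact that the step is in $\mathcal K_k$. ∎

*Proof of Theorem A.* Choose $k\ge4$ at least the size of each operator, and large enough for Proposition 3.8 to apply to each law. Take $n>k$, and let $\Sigma$ be the variables of $L_n$. By Propositions 3.5 and 3.8, $T_{\mathcal K_k}$ is a concurrent monad that interprets the operators and satisfies the laws. By Theorem 4.3 it fails $L_n\le R_n$, which holds in $\mathcal E$ by Example 2.3. The final assertion follows from Lemma 3.7. ∎

The countermodel lives on a cartesian closed category, so derivations that pass through higher-order programs do not help. Nor does the second dimension.

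**Corollary 4.4.** *Extend the definition of concurrent pseudomonad by finitely many families of 2-cells whose sources and targets form sound laws, subject to any equations between 2-cells. For some $n$, there is a structure satisfying the extended definition, and an interpretation of the variables, with no 2-cell $L_n\Rightarrow R_n$.*

*Proof.* Use the monad from Theorem A. In $\mathbf{Poset}$ parallel 2-cells are equal, so all naturality and coherence equations hold. ∎

### 4.3 Note on related work

Weak interchange supports completeness theorems for concurrent Kleene algebra without parallel iteration [LS17, KBSZ18]. That setting has nondeterministic choice, so a finite program splits into a sum of runs and Gischer's theorem applies to each summand. A general concurrent monad has no such splitting. Zilberstein, Gorla and Silva [ZGS25] explain why it is also inappropriate for probabilistic programs.

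Non-finite axiomatisability is known for interleaving: for shuffle inequalities [BÉ95], and for process algebra with choice modulo bisimilarity [Mol90]. Theorem A has a different cause. The programs $L_n$ and $R_n$ are linear and contain no choice operator, and without branching their semantics is finitely axiomatised.

## 5 Asynchronous monads

Moller's theorem [Mol90] has a positive counterpart, since the left merge of Bergstra and Klop [BK84] restores a finite axiomatisation. We now show that futures play this role for concurrent monads.

The difficulty in $(\star)$ is that moving $b$ in front of the barrier makes everything behind the barrier wait for it. A future lets us start $b$ early while waiting for it only where we did before.

### 5.1 Definition

**Definition 5.1.** An *asynchronous monad* is a concurrent monad $T$ equipped with:

- an enriched strong monad $F$ of *futures*, whose unit we write $\mathsf{done}$;
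- a morphism of strong monads $\mathsf{await}:F\to T$;
- a natural transformation $\mathsf{async}:T\to TF$.

These must satisfy:

- **(A1)** $\mathsf{await}\,v\parallel\mathsf{await}\,w\ =\ x\leftarrow\mathsf{await}\,v;\ y\leftarrow\mathsf{await}\,w;\ \mathsf{return}\,(x,y)$.
- **(A2)** $x\leftarrow\mathsf{await}\,w;\ \mathsf{return}\,(x,w)\ =\ x\leftarrow\mathsf{await}\,w;\ \mathsf{return}\,(x,\mathsf{done}\,x)$.
- **(A3)** $p\leftarrow\mathsf{async}\,M;\ \mathsf{await}\,p\ =\ M$.
- **(A4)** $\mathsf{async}(\mathsf{await}\,w)\ =\ \mathsf{return}\,w$.
- **(A5)** $(p\leftarrow\mathsf{async}\,M;\ N)\parallel N'\ =\ p\leftarrow\mathsf{async}\,M;\ (N\parallel N')$, with $p$ not free in $N'$.
- **(A6)** $x\leftarrow\mathsf{await}\,w;\ p\leftarrow\mathsf{async}\,M;\ \mathsf{return}\,(x,p)\ =\ p\leftarrow\mathsf{async}(x\leftarrow\mathsf{await}\,w;M);\ x\leftarrow\mathsf{await}\,w;\ \mathsf{return}\,(x,p)$, where $x$ may be free in $M$.

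Axiom (A2) says that an awaited future is finished. Axiom (A5) says that starting a task takes no time, and (A6) that a task can do its own waiting. From (A4) we get

$$\mathsf{async}(\mathsf{return}\,d)=\mathsf{return}(\mathsf{done}\,d).\tag{2}$$

**Note on related work.** Futures go back to Baker and Hewitt [BH77], and appear in monadic or effectful form in [Pet12, AP21]. The closest completeness theorem is due to Kammar, Liell-Cock, Lindley, Matache and Staton [KLLMS26]. They use named threads and functor categories to axiomatise *equality* of labelled posets, and leave conflict to future work. Our model also uses a functor category. Theorem B concerns the *order* on structures with conflict, where an event may have to be identified across branches.

### 5.2 A model with timestamps

We first check that the axioms do not prove too much. Fix a finite set $\Sigma$. Consider functors $X$ from $(\mathcal P\Sigma,\subseteq)$ to $\mathbf{Poset}$, with natural transformations ordered pointwise. A *stage* $t\subseteq\Sigma$ records the events known to have happened. For $x\in X(t)$, write $x\cdot u$ for its image in $X(t\cup u)$. Put

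$$FX(t)=\{(u,x)\mid t\subseteq u\subseteq\Sigma,\ x\in X(u)\},\qquad TX(t)=\mathrm{Log}(t)\times FX(t).$$

Here $\mathrm{Log}(t)$ consists of the finite multisets of pairs $(c,u)$ with $c\in\Sigma$ and $t\subseteq u\subseteq\Sigma$. The action $-\cdot t'$ adds $t'$ to every set $u$ and acts on $x$.

Later means smaller. We put $(u,x)\le(u',x')$ if $u\supseteq u'$ and $x\le x'\cdot u$. For logs, $\ell\le\ell'$ if their entries can be matched bijectively, $(c,u)$ with $(c,u')$, so that $u\supseteq u'$. For $t\subseteq u$, the poset $TX(u)$ is a subposet of $TX(t)$, and

$$k\cdot u\le k\qquad\text{for all }k\in TX(t).\tag{3}$$

The operations at stage $t$ are:

- $\mathsf{done}\,x=(t,x)$ and $\mathsf{return}\,x=(\emptyset,(t,x))$.
- To sequence after $(\ell,(u,x))$, move the context to stage $u$, evaluate the continuation there at $x$, and add $\ell$ to its log. Sequencing in $F$ is the same, without logs.
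- $(\ell,(u,x))\parallel(\ell',(u',y))=(\ell+\ell',(u\cup u',(x\cdot u',y\cdot u)))$.
- $\mathsf{await}\,w=(\emptyset,w)$ and $\mathsf{async}(\ell,w)=(\ell,(t,w))$.

**Proposition 5.2.** *This is an asynchronous monad. A linear ground law that holds in it for every $\Sigma$ is valid run by run.*

*Proof.* The operations commute with $-\cdot t'$. They are monotone; for sequencing this follows from naturality of the continuation and (3). The monad laws and the equations for $\parallel$ hold because logs are added and stages are joined.

In weak interchange, the left side evaluates both continuations at $u\cup u'$, and the right side evaluates them at $u$ and $u'$. Naturality and (3) give the inequality.

Axioms (A1), (A3) and (A4) are immediate from the formulas. Axiom (A2) holds because $(u,x)\cdot u=(u,x)$ is $\mathsf{done}\,x$ at stage $u$. Axiom (A5) holds because $\mathsf{async}$ does not advance the stage. For (A6), let $w=(u,x)$, and let $M$ evaluate to $(\ell,v)$ at stage $u$. Since $v\cdot u=v$, both sides are $(\ell,(u,(x,v)))$.

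For the second claim, let $\Sigma$ be the atoms of the law $L\le R$, and fix a valuation $\rho$. Interpret $c$ at stage $t$ by

$$\big(\{(c,t)\},\,(t\cup\{c\},\rho(c))\big).$$

By induction, a linear program $M$ at stage $t$ finishes at stage $t\cup M(\rho)$ with its outcome at $\rho$. Its log pairs each $c\in M(\rho)$ with the union of $t$ and the strict predecessors of $c$. At $t=\emptyset$, the law therefore says that $L(\rho)\sqsubseteq R(\rho)$ and the returned values agree. ∎

### 5.3 Three derived principles

Fix an asynchronous monad. From now on, the atoms of a program may stand for arbitrary terms with finitely many results, in a context containing futures.

**Lemma 5.3 (Knowledge).** *Let $M$ be a linear program with an atom $\mathsf{await}\,p$. Suppose the run $x$ meets this atom with result $v$. In a term that runs $M$ and continues with $K_x$ on outcome $x$, any occurrence of $p$ in $K_x$ may be replaced by $\mathsf{done}\,v$.*

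*Proof.* Put $p_x=\mathsf{done}\,v$ if the run $x$ meets the atom with result $v$, and $p_x=p$ if it does not meet it. It suffices to show

$$x\leftarrow M;\mathsf{return}\,(x,p)\ =\ x\leftarrow M;\mathsf{return}\,(x,p_x),$$

since the continuation can read the chosen occurrences of $p$ from the second component.

We use induction on $M$. For $\mathsf{await}\,p$ this is (A2), and for other atoms and $\mathsf{skip}$ there is nothing to prove. In a parallel composite at most one component contains the atom. Move the returned $p$ into that component by naturality of $\parallel$, and apply the hypothesis. For $M;(N_x)_x$, apply the hypothesis to each $N_x$ and then to $M$. ∎

For the next lemma, let $M$ be a linear program, $c$ an atom, and $Z=\mathsf{async}\,A$ for some $A:TB_c$. We define two terms:

- $M^\bullet$ runs $M$ with $c$ replaced by $p\leftarrow Z;\mathsf{await}\,p$. It returns the outcome, together with $p$ if the run met $c$.
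- $M^\circ$ runs $M^\bullet$, and then runs $Z$ if the run did not meet $c$. It returns the outcome and the future obtained.

Thus $M^\circ$ runs $Z$ exactly once.

**Lemma 5.4 (Hoisting).** $M^\circ\ \le\ p\leftarrow Z;\ x\leftarrow M[\mathsf{await}\,p/c];\ \mathsf{return}\,(x,p)$.

*Proof.* We use induction on $M$. If $M=c$ the two sides are equal.

If $c$ does not occur in $M$, then $M^\circ$ runs $M$ followed by $Z$. By weak interchange and the unit law, $M^\circ\le M\parallel Z$. By (A5), $M\parallel Z=p\leftarrow Z;(M\parallel\mathsf{return}\,p)$, which is the right side.

Let $M=M_1\parallel M_2$. By linearity and symmetry we may assume that $c$ occurs only in $M_1$. The final decision to run $Z$ depends only on the outcome of $M_1$. Weak interchange therefore gives $M^\circ\le M_1^\circ\parallel M_2$, up to rearranging results. Apply the hypothesis to $M_1$, and then (A5).

Let $M=M_1;(N_x)_x$. The term $M^\circ$ starts with $M_1^\bullet$. If its run $x$ meets $c$, it continues with $N_x$, which does not contain $c$. Otherwise it continues with $N_x^\circ$. Applying the hypothesis to each such $N_x$ gives

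$$M^\circ\ \le\ (x,p)\leftarrow M_1^\circ;\ y\leftarrow N_x[\mathsf{await}\,p/c];\ \mathsf{return}\,((x,y),p).$$

Now apply the hypothesis to $M_1$. ∎

Call a program *passive* if its atoms have the form $\mathsf{await}\,p_j$. Since $\mathsf{await}$ is a monad morphism, (A1) shows by induction that a passive program equals $\mathsf{await}\,w$. The future $w$ is obtained by reading the program in $F$, with $\parallel$ read as sequencing.

**Lemma 5.5 (Reordering).** *Two linear passive programs are equal if, at every valuation, they meet the same atoms and return the same value.*

*Proof.* By the preceding observation, both can be written as sequential decision trees. By (A1) and commutativity of $\parallel$, any two awaits commute.

We use induction on the first tree. If it is a leaf, the second meets no atom and is the same leaf. Otherwise let its root be $\mathsf{await}\,p$. Every path of the second tree meets this atom exactly once. We can bring it to the root of that tree: if it is not there already, bring it recursively to the root of every immediate subtree, and commute it past the old root. For each result of $\mathsf{await}\,p$, apply the induction hypothesis to the two subtrees. ∎

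### 5.4 Completeness

*Proof of Theorem B.* By Proposition 2.2(2), the first assertion reduces to a linear law $L\le R$ that is valid run by run, with each atom occurring exactly once in $R$. We shall replace the atoms by futures one at a time.

List the atoms as $c_1,\dots,c_m$ in their textual order in $R$, where $M$ precedes all $N_x$ in $M;(N_x)_x$. Take fresh variables $p_i:FB_{c_i}$. Let $M^i$ be $M$ with $c_j$ replaced by $\mathsf{await}\,p_j$ for all $j\le i$. For each $i$ we construct a term $Z_i$, whose only free futures are $p_1,\dots,p_{i-1}$, such that

$$R^{i-1}=p_i\leftarrow Z_i;R^i\qquad\text{and}\qquad L^{i-1}\le p_i\leftarrow Z_i;L^i.\tag{4}$$

This suffices. Lemma 5.5 gives $L^m=R^m$, with the final functions on outcomes included. Hence

$$L\ \le\ p_1\leftarrow Z_1;\cdots;p_m\leftarrow Z_m;L^m\ =\ p_1\leftarrow Z_1;\cdots;p_m\leftarrow Z_m;R^m\ =\ R.$$

**Guards.** Fix $i$, write $c=c_i$, and choose a default result $d\in B_c$. For a future $g:F\,\mathsf{Bool}$, put

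$$c|g\ =\ z\leftarrow\mathsf{await}\,g;\ \text{if }z\text{ then }c\text{ else }\mathsf{return}\,d.$$

For each subprogram $E$ of $R^{i-1}$ containing $c$, define a future $g_E$ as follows.

- If $E=c$, then $g_E=\mathsf{done}\,\mathsf{true}$.
- If $E$ is $E'\parallel N$, $N\parallel E'$ or $E';(N_x)_x$, with $c$ in $E'$, then $g_E=g_{E'}$.
- Suppose $E=U;(N_y)_y$ with $c$ in $N_x$. All atoms of $U$ precede $c$ in our list, so $U$ is passive. Write $U=\mathsf{await}\,w$ as above, and put, in the monad $F$,
$$g_E\ =\ y\leftarrow w;\ \text{if }y=x\text{ then }g_{N_x}\text{ else }\mathsf{done}\,\mathsf{false}.$$

Let $g=g_{R^{i-1}}$ and $Z_i=\mathsf{async}(c|g)$. The guard $g$ follows the path to $c$ in $R$, and stops as soon as a run leaves that path. The monad laws for $F$ therefore give, for every valuation $\rho$:

- **(G1)** If $c\in R(\rho)$, then substituting $\mathsf{done}\,\rho(c_j)$ for $p_j$, for all $c_j$ strictly below $c$ in $R(\rho)$, makes $g$ equal to $\mathsf{done}\,\mathsf{true}$.
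- **(G2)** If $c\notin R(\rho)$, then making this substitution for all $c_j\in R(\rho)$ with $j<i$ makes $g$ equal to $\mathsf{done}\,\mathsf{false}$.

**The equation in (4).** We show by induction that

$$E=p\leftarrow\mathsf{async}(c|g_E);\ E[\mathsf{await}\,p/c].$$

For $E=c$ this is (A3). For parallel composites use (A5), and for $E';(N_x)_x$ use associativity of sequencing.

In the remaining case, $E=U;(N_y)_y$ with $c$ in $N_x$. Put $A_x=c|g_{N_x}$, and put $A_y=\mathsf{return}\,d$ for $y\ne x$. The induction hypothesis for $N_x$, and (2) for the other branches, give

$$E=y\leftarrow\mathsf{await}\,w;\ p\leftarrow\mathsf{async}\,A_y;\ N_y[\mathsf{await}\,p/c],$$

where the outcome is tagged with $y$. By (A6) this equals

$$p\leftarrow\mathsf{async}(y\leftarrow\mathsf{await}\,w;A_y);\ E[\mathsf{await}\,p/c].$$

Finally $y\leftarrow\mathsf{await}\,w;A_y=c|g_E$, because $\mathsf{await}$ is a morphism of strong monads.

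**The inequality in (4).** Let $L'$ be $L^{i-1}$ with $c$ replaced by $c|g$. We first show that $L'=L^{i-1}$.

Take an occurrence of $c$ in $L$, and a valuation $\rho$ extending its history. Since $L(\rho)\sqsubseteq R(\rho)$, this history contains every atom strictly below $c$ in $R(\rho)$. These atoms are awaits in $L'$. Apply Lemma 5.3 at each sequential composite whose continuation contains the occurrence. By (G1), its guard becomes $\mathsf{done}\,\mathsf{true}$, so this copy of $c|g$ can be replaced by $c$. Doing so for every occurrence proves the claim.

Now form $(L^{i-1})^\circ$ using $Z=Z_i$, and discard the returned future. By (A3), the resulting term runs $L'$, followed by $Z_i$ on those runs that did not meet $c$.

Let $\rho$ select such a run. The posets $L(\rho)$ and $R(\rho)$ have the same atoms. So $c\notin R(\rho)$, and the run has awaited $p_j$ for every $c_j\in R(\rho)$ with $j<i$. By Lemma 5.3 and (G2), this final $Z_i$ can be replaced by $\mathsf{async}(\mathsf{return}\,d)$. By (2) it can then be deleted.

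Thus $(L^{i-1})^\circ$ with its future discarded equals $L'=L^{i-1}$. Lemma 5.4 now gives the inequality in (4), which proves the first assertion of the theorem.

For the converse, a linear ground law that holds in all asynchronous monads is valid run by run, by Proposition 5.2. It therefore holds in $\mathcal E$, by Proposition 2.2(1). ∎

Together with Proposition 2.2, this describes all ground laws of event structures.

**Corollary 5.6.** *A ground law holds in $\mathcal E$ if and only if it arises, by identifying variables, from a linear ground law that holds in every asynchronous monad.*

## 6 Conclusion

Weak interchange captures causal semantics for programs that do not branch. With branching it is incomplete, and no finite collection of sound laws, 2-cells or poset operators makes it complete. Six equations for futures do. Both results apply to the same fragment, the linear laws between first-order programs over finite data.

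Some questions remain open. Theorem A concerns laws as defined in Section 2.1, and does not address conditional rules or axioms with higher-order variables. We have proved the converse in Theorem B only for linear laws. An asynchronous monad that extends $\mathcal E$ faithfully would remove this restriction. Finally, Theorem B is about the existence of 2-cells. Following [PS24], one should next seek coherence axioms for asynchronous pseudomonads under which equality of derived 2-cells agrees with equality of maps of event structures.
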